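# The Madelung transform with degenerate zeros: smooth solutions are automatically quantized

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khesin and Modin related the Schrödinger and Madelung equations for wave functions with noncritical zeros, under a quantization condition on the circulation. We remove the quantization hypothesis and allow arbitrary zeros of finite order. On a closed manifold, every smooth solution of the Madelung equations whose density vanishes only to finite order comes from a smooth solution of the Schrödinger equation with values in a flat line bundle. This holds through creation and reconnection of vortices and across nodal hypersurfaces. It fails for $C^k$ solutions, for every finite $k$, and it fails for zeros of infinite order. We also determine the image and the fibres of the Madelung momentum map on all smooth wave functions.

## 1. Introduction

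Let $M$ be a connected Riemannian $n$-manifold without boundary. "Smooth" means $C^\infty$. The Madelung transform is
$$\mathbf M(\psi)=(\nu,\rho)=\big(\operatorname{Im}(\bar\psi\,d\psi),\,|\psi|^2\big).$$
Fusca [F] showed that it is an equivariant momentum map for the action of $\mathrm{Diff}(M)\ltimes C^\infty(M,S^1)$ on half-densities.

Let $V(t,x)$ and $f$ be smooth and real. The transform takes solutions of
$$i\psi_t=-\Delta\psi+\big(V+f(|\psi|^2)\big)\psi \tag{1}$$
to solutions of the Madelung equations. With $\alpha=\nu/\rho$ on $\Omega=\{\rho>0\}$, these are
$$\rho_t+2\operatorname{div}\nu=0,\qquad \alpha_t+d\Big(|\alpha|^2+V+f(\rho)-\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big)=0,\qquad d\alpha=0. \tag{2}$$
Both $\mathbf M$ and (1) also make sense for sections of a flat Hermitian line bundle, by working in parallel unit frames.

A *smooth solution* of (2) is a pair $(\nu,\rho)$, smooth on all of $I\times M$, with $\rho\ge0$, that satisfies (2) on $\Omega$. It has *finite type* if every $\rho(t,\cdot)$ is nowhere flat, that is, has no zero of infinite order.

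### Previous results

Takabayasi [T] and Wallstrom [W] observed that (2) does not imply (1) unless one adds the quantization condition $\oint\alpha\in2\pi\mathbb Z$. Reddiger and Poirier [RP] survey the resulting equivalence problem and construct non-quantized solutions.

* For nonvanishing $\psi$, the geometry of $\mathbf M$ was described by Khesin, Misiołek and Modin [KMM].
* Khesin and Modin [KM, Theorems 1.3 and 3.5] treat noncritical zeros, for which $\rho$ is Morse–Bott along a submanifold of codimension two. They describe the coadjoint orbits in the image of $\mathbf M$ by the quantization condition and show that $\mathbf M$ is a prequantum bundle over them. Their correspondence does not cover times at which a zero is critical.
* Wave functions in Sobolev classes were constructed from hydrodynamic data by Antonelli, Marcati and Zheng, in dimension one and for point vortices in the plane [AMZ1, AMZ2]. Bianchini [B] proved that an $H^1$ wave function exists exactly when the circulation is quantized on almost every loop.
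* Markowich and Sierra [MS] proved that weak solutions of the Madelung system are not unique.
* Hushwater [H] and Schmelzer [S] argued heuristically, from stationary rotationally symmetric models, that the behaviour at nodes should force quantization. Schmelzer proposed the postulate $0<\Delta\rho<\infty$ at zeros.

In the rigorous equivalence results known to me, quantization around the zeros is either assumed or topologically vacuous.

### New results

**Theorem A.** *Let $(\nu,\rho)$ be a smooth solution of (2) of finite type on $I\times M$, where $I$ is an open interval. There are a flat Hermitian line bundle $L\to M$ and a continuous $L$-valued distributional solution $\psi$ of (1), smooth on $\Omega$, with $\mathbf M(\psi)=(\nu,\rho)$ on the dense set $\Omega$. Moreover:*

*(a) For every $t$ and every loop $\ell\subset\{\rho(t,\cdot)>0\}$ that is null-homologous in $M$, we have $\oint_\ell\alpha\in2\pi\mathbb Z$.*

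*(b) The section $\psi(t,\cdot)$ is smooth for almost every $t$, and $\psi$ is smooth near every zero of $\rho$ at which $\Delta\rho>0$.*

*(c) If $M$ is closed, then $\psi$ is smooth on $I\times M$. In this case $I$ may contain endpoints.*

The bundle $L$ lives on all of $M$ and does not depend on time. It is trivial if $H_1(M;\mathbb Z)=0$. For noncompact $M$, I do not claim smoothness beyond (b).

**Corollary B.** *Let $M$ be closed, and let $(\nu_0,\rho_0)$ be smooth with $\rho_0\ge0$ nowhere flat. Then (2) has a smooth solution on some $[0,T)$ with these data if and only if $(\nu_0,\rho_0)=\mathbf M(\psi_0)$ for a smooth section $\psi_0$ of a flat Hermitian line bundle. Two smooth solutions of finite type with the same data coincide.*

Thus, when $H_1(M;\mathbb Z)=0$, a coadjoint orbit with nowhere flat density lies in the image of $\mathbf M$ exactly when (2) is smoothly solvable from its points.

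The next theorem makes no assumption on the zeros. Put $w=d\rho/2\rho+i\alpha$. In a chart, define functions on $\Omega$ by $P_0=1$ and $P_{a+e_i}=\partial_iP_a+w_iP_a$. Let $M^\circ$ be the open set where $\rho$ is not flat.

**Theorem C.** *Let $(\nu,\rho)$ be smooth on $M$, with $\rho\ge0$, $\nu=0$ off $\Omega$, and $d\alpha=0$ on $\Omega$.*

*(a) If every $\sqrt\rho\,P_a$ is bounded near each point of $M$, then on $M^\circ$ the pair is the transform of a smooth section of a flat Hermitian line bundle $L\to M^\circ$, unique up to isomorphism. The pair lies in $\mathbf M(C^\infty(M,\mathbb C))$ if and only if these bounds hold and $L$ is trivial.*

*(b) If $(\nu,\rho)=\mathbf M(\psi)$, the fibre of $\mathbf M$ through $\psi$ consists of the functions $u\psi$ with $u:M^\circ\to U(1)$ locally constant.*

*(c) Suppose also that $M$ is closed and oriented, $\int\rho=1$, and $M^\circ$ is connected. Let $G$ be the identity component of $\mathrm{Diff}(M)\ltimes C^\infty(M,S^1)$, and let $\mathcal O$ be the coadjoint orbit of $\mathbf M(\psi)$. Then $\mathbf M^{-1}(\mathcal O)=G\psi$, and $G\psi\to\mathcal O$ is a prequantum circle bundle with connection $\lambda_\psi(\dot\psi)=\operatorname{Im}\int\bar\psi\dot\psi$.*

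In (c), a map into an orbit is called smooth if it lifts locally to a smooth map into $G$.

In the setting of [KM], the criterion in (a) becomes finite.

**Proposition D.** *Let $\rho\ge0$ be Morse–Bott along its zero set $\gamma$, a submanifold of codimension two. Let $\nu$ be smooth, with $d\alpha=0$ off $\gamma$. Then $(\nu,\rho)$ is in the image of $\mathbf M$ if and only if the periods of $\alpha$ lie in $2\pi\mathbb Z$, its periods on the meridians of $\gamma$ are $\pm2\pi$, and $\operatorname{div}\nu=0$ on $\gamma$.*

The last condition is missing from [KM, Theorem 3.5(a)] and cannot be omitted. Replacing $\nu$ by $\nu+c\,d\rho$ with $c\ne0$ preserves the density and all periods, but replaces $\psi$ by the nonsmooth function $\psi\rho^{ic}$.

**Idea of the proof of Theorem A.** A multivalued harmonic function on $\mathbb R^n$ satisfies $\Delta^k|\psi|^2=2^k|\nabla^k\psi|^2$. So smoothness of $|\psi|^2$ bounds all derivatives of $\psi$. Near a zero of finite order, such bounds force single-valuedness (§2). For (1), the identity acquires error terms containing time derivatives. We absorb them whenever $\partial_t$ acts on $\rho$ like one space derivative rather than two (§4). This happens at almost every time (§5). Sections 6 and 7 handle the remaining times.

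## 2. Lifts

In this section $X$ is a manifold, which will be either space or spacetime. Let $\rho\ge0$ be smooth and nowhere flat. Let $\omega$ be a closed complex 1-form on $\Omega=\{\rho>0\}$ such that $2\operatorname{Re}\omega=d\rho/\rho$ and $\rho^2\omega$ extends smoothly to $X$.

A *lift* on an open set is a smooth function $\psi$ with $|\psi|^2=\rho$ that satisfies $d\psi=\psi\omega$ at points of $\Omega$. A point is *regular* if a lift exists near it. All points of $\Omega$ are regular.

Define $P_a$ as above, with $\omega$ in place of $w$. Lifts satisfy $\partial^a\psi=P_a\psi$, and each $P_a$ is a smooth function divided by a power of $\rho$.

Suppose $\rho$ vanishes to order $q$ at $p$. Choose coordinate axes on which its leading form is nonzero. Then $p$ lies in a *standard box* $Q=J_1\times Y$, with coordinates $(s,y)$ and $s=x_1$, such that
$$|\partial_i^q\rho|\ge c>0\ \text{ on }Q\text{ for all }i,\qquad \rho\ge c\ \text{ on some slice }\{s_0\}\times Y.$$
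On each coordinate line in $Q$, the function $\rho$ has at most $q$ zeros, all of finite order. On such a line we also have the standard sublevel estimate $|\{\rho\le\delta\}|\le C\delta^{1/q}$.

**Lemma 1.** *Two lifts on a connected open set differ by a constant factor in $U(1)$.*

*Proof.* Their ratio is locally constant on $\Omega$. In a standard box it is constant on $\{s_0\}\times Y$. On each side of a zero on an $s$-line, it equals the ratio of the leading Taylor coefficients. Hence it is constant on the box. ∎

The lifts therefore define a flat Hermitian line bundle on the regular set, together with a smooth section. In particular, a lift exists on each simply connected open set of regular points.

**Lemma 2.** *Suppose that on $\Omega$, near $p$,*
$$\sqrt\rho\,|P_a|\le C_{a,\epsilon}\,\rho^{-\epsilon}\qquad\text{for all }a\text{ and all }\epsilon>0. \tag{3}$$
*Then $p$ is regular.*

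*Proof.* Work in a standard box $Q$.

*Continuation along lines.* Parametrize a line parallel to $e_i$ by $\sigma$, and let $\rho$ have a zero of order $2k$ at $\sigma=0$. Then $\operatorname{Re}\omega_i-k/\sigma$ is smooth. So $\omega_i=\sigma^{-m}h(\sigma)$ with $h$ smooth, $m\ge1$ and $\kappa=h(0)\ne0$. As $\sigma\to0$,
$$\sigma^{ml}P_{le_i}\longrightarrow\begin{cases}\kappa^l,&m\ge2,\\ \kappa(\kappa-1)\cdots(\kappa-l+1),&m=1.\end{cases}$$
Taking $l=k+1$ in (3) forces $m=1$ and $\kappa\in\{0,\dots,k\}$. Since $\operatorname{Re}\kappa=k$, we get $\kappa=k$.

Hence a solution of $\psi'=\omega_i\psi$ with $|\psi|^2=\rho$ continues uniquely and smoothly through the zero. Each $\psi_a:=P_a\psi$ is a smooth function divided by a power of $\sigma$, and is $O(|\sigma|^{-1/2})$ by (3). So it is smooth on the line, and $\psi_a'=\psi_{a+e_i}$.

Integrate this identity along $s$-lines, starting from $s_0$. By (3) with $\epsilon<1/q$ and the sublevel estimate, every $|\psi_a|=\sqrt\rho\,|P_a|$ is bounded on $Q\cap\Omega$. Also $\max_{|a|\le q}|\psi_a|\ge c'>0$, because $|\partial_1^q\rho|\ge c$.

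*Holonomy.* Take a coordinate rectangle with corners in $\Omega$ and diameter $r$. Continuation around it multiplies $\psi$ by some $u\in U(1)$. Along its boundary consider the polynomial
$$T_x(z)=\sum_{|a|\le q+2}\psi_a(x)\frac{(z-x)^a}{a!}.$$
On a side parallel to $e_i$, the derivative of $T_x$ with respect to $x_i$ is $\sum_{|a|=q+2}\psi_{a+e_i}(x)(z-x)^a/a!$. So the $z$-derivatives of $T_x$ of order at most $q$, evaluated at the initial corner, change by $O(r^3)$ around the rectangle. They are also multiplied by $u$, and one of them has modulus at least $c'$. Thus $|u-1|\le Cr^3$.

Each line has finitely many zeros, so we can cut the rectangle into $N^2$ rectangles of diameter $O(1/N)$ with all corners in $\Omega$. Holonomies multiply, which gives $|u-1|\le C/N$. Hence $u=1$.

*Conclusion.* Choose a lift near $\{s_0\}\times Y$ and continue it along the $s$-lines. By the previous step, the values of the resulting function at any two points of $\Omega$ on a coordinate line are related by continuation along that line. Hence it is a lift on $Q\cap\Omega$. By Fubini's theorem, $\partial_i\psi_a=\psi_{a+e_i}$ in distributions on $Q$. All $\psi_a$ are bounded, so $\psi$ extends smoothly to $Q$. ∎

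## 3. Proofs of Theorem C and Proposition D

*Proof of Theorem C.* (a) Lemmas 1 and 2, with $X=M^\circ$ and $\omega=w$, give $L$ and its uniqueness. The two conditions are clearly necessary.

If they hold, there is a lift $\psi$ on $M^\circ$. Extend it by zero. In a chart, let $x\in M^\circ$ be at small distance $r$ from $M\setminus M^\circ$. On the ball $B(x,r)$ we have $|\psi|\le C_Nr^N$ for all $N$, and each derivative of $\psi$ is bounded. Interpolation on this ball gives $\partial^a\psi(x)=O(r^2)$ for every $a$. So the extension is smooth.

(b) Lemma 1 shows that every element of the fibre has the stated form. The argument just given shows that every such $u\psi$ is smooth.

(c) The group $G$ contains the constant phases. By (b) and equivariance, $\mathbf M^{-1}(\mathcal O)=G\psi$, and the fibres are the free orbits of $U(1)$.

A smooth family $g_z\mathbf M(\psi)$ lifts to $g_z\psi$. Any other smooth lift is $c_zg_z\psi$, and $c_z$ is smooth because it is an $L^2$ product of the two lifts. This gives local triviality.

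The form $\lambda$ is $U(1)$-invariant and $\lambda_\psi(i\psi)=1$. Its differential is the symplectic form $2\operatorname{Im}\langle\cdot,\cdot\rangle$. Since $\mathbf M$ is an equivariant momentum map, the restriction of this form to $G\psi$ is the pullback of the Kirillov–Kostant form. ∎

*Proof of Proposition D.* If $\mathbf M(\psi)=(\nu,\rho)$, the Morse–Bott condition makes the zeros of $\psi$ noncritical. This gives the period conditions. Also $\operatorname{div}\nu=\operatorname{Im}(\bar\psi\Delta\psi)$ vanishes on $\gamma$.

Conversely, take local coordinates $(z,y)\in\mathbb C\times\mathbb R^{n-2}$ with $\rho=|z|^2$. Write $\alpha=A\,dz+\bar A\,d\bar z+\sum B_i\,dy_i$, and expand the coefficients in $(z\bar z)^{-1}C^\infty_y[[z,\bar z]]$. Closedness gives
$$\partial_z\bar A=\partial_{\bar z}A,\qquad \partial_zB_i=\partial_{y_i}A.$$
The right sides contain no $z^{-2}$, so $\bar A$ and $B_i$ contain no $z^{-1}$. By conjugation, $A$ and $B_i$ contain no $\bar z^{-1}$. The left sides contain no $z^{-1}$, so the coefficient $\kappa$ of $z^{-1}$ in $A$ is constant.

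Thus $\nu-2\operatorname{Re}(\kappa\bar z\,dz)$ is formally divisible by $|z|^2$ along $\gamma$. It is then smoothly divisible, by Borel's lemma and because a function flat on $\gamma$ stays smooth after division by $|z|^2$. Therefore
$$\alpha=k\,d\arg z+c\,d\log\rho+dS,$$
with $k,c$ real constants and $S$ smooth.

On $\gamma$ we have $\operatorname{div}\nu=c\,\Delta\rho$, so $c=0$. The meridian condition gives $k=\pm1$, so $ze^{iS}$ or $\bar ze^{iS}$ is a lift. Every loop can be pushed off $\gamma$, so the period condition makes $L$ trivial. ∎

## 4. The main estimate

In §§4–7, $(\nu,\rho)$ is a smooth solution of finite type. We absorb the smooth function $f(\rho)$ into $V$. Put
$$w=\frac{d_x\rho}{2\rho}+i\alpha,\qquad w_0=i(\operatorname{div}w+w\cdot w-V), \tag{4}$$
where the dot is the complex bilinear extension of the metric. Then
$$\operatorname{Im}w_0=\frac{\Delta\rho}{2\rho}-\frac{|d_x\rho|^2}{4\rho^2}-|\alpha|^2-V. \tag{5}$$
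Equations (2) say that $\operatorname{Re}w_0=\rho_t/2\rho$ and that $\omega=w_0\,dt+w$ is closed. So §2 applies on spacetime, and lifts solve (1). It also applies on each time slice, with the form $w$.

We work in a chart. From now on $a$ is a spacetime multi-index, $b$ is a spatial multi-index, and $i$ as an index is spatial.

### Orders of magnitude

To prove (3), we record growth rates in Robinson's field of asymptotic numbers [LR]. We use Gauss norms as in the theory of $p$-adic differential equations [Ke].

A *null sequence* is a sequence $p_j\in\Omega$, contained in a compact part of the spacetime chart, with $\varepsilon_j=\rho(p_j)\to0$. Fix one, and fix a nonprincipal ultrafilter $\mathcal U$. For a complex sequence $z=(z_j)$ bounded by a power of $1/\varepsilon_j$ for large $j$, put
$$|z|_*=\lim_{\mathcal U}|z_j|^{1/\log(1/\varepsilon_j)}.$$
Modulo the sequences with $|z|_*=0$, these sequences form a field $K$. On it, $|\cdot|_*$ is a multiplicative, ultrametric absolute value, invariant under conjugation.

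Bounded sequences have $|z|_*\le1$, and nonzero constants have absolute value $1$. Finite sums of squares satisfy
$$\Big|\sum_k\bar z^{(k)}z^{(k)}\Big|_*=\max_k|z^{(k)}|_*^2 .$$
For a function $F$ we write $|F|_*$ for the absolute value of $(F(p_j))$. For example, $|\rho|_*=1/e$.

For $0<R\le1$, the Gauss norm of a power series $u=\sum u_aZ^a$ over $K$ is $\sup_a|u_a|_*R^{|a|}$. Differentiation increases it by a factor of at most $1/R$. On series of finite norm,
$$\|uv\|=\|u\|\,\|v\|,\qquad \Big\|\sum_k\bar u^{(k)}u^{(k)}\Big\|=\max_k\|u^{(k)}\|^2. \tag{6}$$

To see this, first decrease the radius, so that each nonzero norm is attained at finitely many multi-indices. For the first identity, let $a,a'$ be the lexicographically first such indices for $u,v$, and examine the coefficient of $Z^{a+a'}$. For the second, let $a$ be the first index at which some $u^{(k)}$ attains the maximal norm. The coefficient of $Z^{2a}$ is then $\sum_k\bar u_a^{(k)}u_a^{(k)}$ plus strictly smaller terms. Finally, let the radius increase to $R$.

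The Taylor coefficients at the points $p_j$ of a smooth function form a series in $K[[T,X]]$, denoted by the same letter. Its Gauss norms are at most $1$. It follows that the second identity in (6) also holds for positive definite Hermitian forms with smooth coefficients, by taking a smooth square root of the matrix. Choosing a lift near each $p_j$ gives in the same way a series $\psi\in K[[T,X]]$.

For $u\in K[[T,X]]$, write
$$\|u\|_R,\qquad [u]_R,\qquad \langle u\rangle_R$$
for the Gauss norms of $u(T,X)$, $u(0,X)$ and $u(T,0)$, respectively. Finite type and compactness give $[\rho]_1=\|\rho\|_1=1$.

Call the null sequence *tame* if $\|\rho\|_R=[\rho]_R$ for all $R\in(0,1]$.

**Lemma 3.** *For a tame null sequence,*
$$|\sqrt\rho\,P_a|_*\le1\qquad\text{for all }a. \tag{7}$$

*Proof.* Let $\mathcal A$ be the ring of functions $h=F/\rho^N$ with $F$ smooth. On $\mathcal A$ we *define*
$$\|h\|_R=\|F\|_R/\|\rho\|_R^N,\qquad [h]_R=[F]_R/[\rho]_R^N.$$
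By (6), these are well-defined multiplicative ultrametric seminorms, and $[h]_1\le1$. The quotient rule gives $\|\partial h\|_R\le\|h\|_R/R$ for each first derivative in space or time.

Tameness gives $[h]_R\le\|h\|_R$. More precisely,
$$\|h\|_R=\sup_{l\ge0}R^l[\partial_t^lh]_R. \tag{8}$$
The inequality $\ge$ follows from the last two estimates. The inequality $\le$ follows from the Leibniz rule applied to $F=\rho^Nh$.

*Step 1: a mean value inequality.* We claim that for $h\in\mathcal A$,
$$\|h\|_R\le\max\Big(1,\ \sup_{R\le r\le1}\ r\max_i\|\partial_ih\|_r\Big). \tag{9}$$
By (8), it suffices to prove this with $[\cdot]$ in place of $\|\cdot\|$ and apply the result to each $\partial_t^lh$.

Write $h=F/H$ with $H=\rho^N$. We may assume $F(0,X)\ne0$. The function $r\mapsto[h]_r$ is continuous on $(0,1]$. The interval $(0,1)$ splits into a locally finite family of intervals. In the interior of each, a single homogeneous degree $k$ attains $[F]_r$ and a single degree $k'$ attains $[H]_r$.

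If $k=k'$, then $[h]_r$ is constant there. If $k\ne k'$, let $E=\sum X_i\partial_i$. Then $H\,EF-F\,EH$ equals $(k-k')FH$ plus terms of smaller norm. Hence $[h]_r\le r\max_i[\partial_ih]_r$.

So on $[R,1)$ the function $[h]_r$ is locally constant wherever it exceeds the claimed bound. It is continuous and $[h]_1\le1$, so it never exceeds the bound.

*Step 2: bounds on logarithmic derivatives.* Put $W(R)=\sup_{R\le r\le1}\max_i\|w_i\|_r$. This is finite, since $\rho w_i$ is smooth and $\|\rho\|_r\ge1/e$.

From $\partial_iw_0=\partial_tw_i$ and (9) we get $\|w_0\|_R\le\max(1,W(R))$. Then (5) and (6) give
$$\max_i\|\alpha_i\|_R^2=\big\||\alpha|^2\big\|_R\le\max(R^{-2},W(R)).$$
Also $\|\partial_i\rho/\rho\|_R\le1/R$. These bounds are nonincreasing in $R$, so $W(R)^2\le\max(R^{-2},W(R))$. Therefore $W(R)\le1/R$ and $\|w_0\|_R\le1/R$. By induction,
$$[P_a]_R\le\|P_a\|_R\le R^{-|a|}. \tag{10}$$

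*Step 3: if $[\psi]_R<\infty$, then $\|\psi\|_R\le1$.* By (6), $[\psi]_R^2=[\rho]_R\le1$. Equation (1) expresses time derivatives of $\psi$ through space derivatives, so each $[\partial^a\psi]_R$ is finite. Apply (6) to the identity $\rho^N\partial^a\psi=(\rho^NP_a)\psi$, with $N$ large. By (10),
$$[\partial^a\psi]_R=[P_a]_R[\psi]_R\le R^{-|a|}.$$
This proves the claim.

*Step 4: if $\|\psi\|_R\le1$, then $[\psi]_{\sqrt R}\le1$.* For every $k$,
$$\Delta^k\rho=2^kg^{i_1j_1}\cdots g^{i_kj_k}\,\partial_{i_1\dots i_k}\bar\psi\ \partial_{j_1\dots j_k}\psi+\sum C\,\partial_t^l\partial_x^b\bar\psi\ \partial_t^{l'}\partial_x^{b'}\psi. \tag{11}$$
Here the sum is finite, the coefficients $C$ are smooth, and
$$|b|,|b'|\le k-l-l',\qquad |b|+|b'|<2k.$$
This follows by induction from the product rule. Indeed, by (1), $\Delta\partial_t^l\partial_x^b\psi$ equals $-i\partial_t^{l+1}\partial_x^b\psi$ plus terms with at most $l$ time derivatives and at most $|b|+1$ space derivatives.

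Put $m_k=\max_{|b|\le k}\langle\partial_x^b\psi\rangle_R$. These numbers are finite, and $m_0\le1$. The left side of (11) has norm at most $1$. So (6) gives
$$m_k^2\le\max\Big(1,\ m_km_{k-1},\ \max_{1\le l\le k}R^{-l}m_{k-l}^2\Big).$$
By induction, $m_k\le R^{-k/2}$. This proves the claim.

*Step 5.* Since $\rho^{|b|}P_b$ is smooth for spatial $b$, we have $[\psi]_{1/e}<\infty$. Alternating Steps 3 and 4 gives $\|\psi\|_R\le1$ for radii $R$ tending to $1$. This is (7). ∎

**Consequence.** Let $S\subset\Omega$ lie in a compact part of the chart. *If (7) holds for every null sequence in $S$, then (3) holds on $S$.*

Indeed, otherwise there are $a$, $\epsilon>0$ and $p_j\in S$ with $\sqrt\rho\,|P_a|\ge j\rho^{-\epsilon}$ at $p_j$. Since $P_a\in\mathcal A$, this is a null sequence. It has $|\sqrt\rho\,P_a|_*\ge e^\epsilon$, contradicting (7).

We will also use Glaeser's inequality: a smooth function $\rho\ge0$ locally satisfies $|d\rho|^2\le C\rho$.

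**Lemma 4.** *A null sequence with $\max_{|b|\le2}|\partial_x^b\rho|_*=1$ is tame. Hence every zero of $\rho$ with $\Delta\rho>0$ is regular in spacetime.*

*Proof.* We have $[\rho]_R\ge R^2$. This dominates every term of total degree at least two in $\|\rho\|_R$. The only other term involving time satisfies
$$|\rho_t|_*R\le|\rho|_*^{1/2}R\le\max(|\rho|_*,R^2)\le[\rho]_R.$$
The second statement now follows from Lemmas 3 and 2. ∎

## 5. Almost every time is good

The next lemma is a quantitative Sard theorem, proved by Yomdin's method [Y].

**Lemma 5.** *Let $F$ be real and smooth near a compact box $J\times Q\subset\mathbb R\times\mathbb R^n$, and let $\epsilon>0$. For almost every $t\in J$ there is $C$ such that*
$$|F_t|^{1+\epsilon}\le C\big(|F|+|\nabla_xF|\big)\qquad\text{on }\{t\}\times Q.$$

*Proof.* Let $E_\delta$ be the set of $t$ for which some $x\in Q$ satisfies $|F_t|\ge\delta$ and $|F|+|\nabla_xF|\le\delta^{1+\epsilon}$. It suffices to show $|E_\delta|\le C\delta^{\epsilon/2}$ for small $\delta$, and then apply the Borel–Cantelli lemma with $\delta=2^{-k}$.

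Cut $J\times Q$ into $O(\delta^{-\epsilon/2})$ boxes of side at most $\delta^{\epsilon/(2n+2)}$. On each box, a Taylor polynomial $P$ of a fixed degree $D=D(n,\epsilon)$ approximates $F$ in $C^1$ within $\delta^{1+\epsilon}$. The relevant points of that box lie in the semialgebraic set
$$S=\big\{|P_t|\ge\delta/2,\ \ |P|+|\nabla_xP|\le3\delta^{1+\epsilon}\big\}.$$

We use semialgebraic choice and $C^1$ cell decomposition, which are uniform in families [D, Chapters 3, 6, 7]. They show that, up to finitely many points, the projection of $S$ to the $t$-axis is a union of at most $C(n,D)$ intervals. Over each such interval $J'$ there is a $C^1$ curve $(t,x(t))\in S$ with monotone coordinates, hence of bounded length.

Along this curve $P_t$ has constant sign. Therefore
$$\frac\delta2|J'|\le\Big|\int_{J'}\Big(\frac d{dt}P(t,x(t))-\nabla_xP\cdot\dot x\Big)dt\Big|\le C\delta^{1+\epsilon}.$$
Summing over the intervals and the boxes gives the bound on $|E_\delta|$. ∎

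Call $t$ *good* if every point of $M$ is regular for the slice data $(\rho(t,\cdot),w(t,\cdot))$.

**Lemma 6.** *Almost every $t$ is good.*

*Proof.* Apply Lemma 5 to all derivatives $F$ of $\rho$, all rational $\epsilon>0$, and countably many boxes whose interiors cover $I\times M$. Fix $t$ outside the resulting null set.

For a null sequence in one of the slices $\{t\}\times Q$, we get $|F_t|_*\le\max(|F|_*,\max_i|\partial_iF|_*)$ for all these $F$. Hence
$$[\partial_t^{l+1}\rho]_R\le R^{-1}[\partial_t^l\rho]_R\qquad\text{for all }l.$$
So the sequence is tame. Lemma 3 gives (3) on the slice, and Lemma 2 applies. ∎

## 6. Crossing nodal hypersurfaces

At an exceptional time the zero set may separate $M$. We must exclude a jump of the relative phase at such a time.

Call a zero $(t_*,x_*)$ a *wall point* if $\rho(t_*,\cdot)=s^{2k}u$ near $x_*$, where $s$ and $u$ are smooth, $ds\ne0$ and $u>0$.

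**Lemma 7.** *Every wall point is regular in spacetime.*

*Proof.* Let $t_*=0$. Take $s$ to be the signed distance to the hypersurface, and complete it to coordinates $(s,y)$. Then $g^{ss}=1$.

*Step 1: $\alpha(0,\cdot)$ is smooth across $s=0$.* Expand in formal Taylor series at any point of $\{t=s=0\}$. Let $\Bbbk$ be an algebraic closure of the fraction field of $\mathbb C[[y]]$. The derivations $\partial_{y_i}$ extend to $\Bbbk$.

By the Weierstrass preparation and Newton–Puiseux theorems, there is $N$ such that, with $\theta^N=t$,
$$\rho=\text{unit}\cdot\prod_{j=1}^{2k}(s-\zeta_j)\quad\text{in }B=\Bbbk[[\theta,s]],\qquad \zeta_j\in\theta\,\Bbbk[[\theta]].$$
Fix a root $\zeta$, put $\sigma=s-\zeta$, and expand the components of $\omega$ in $\Bbbk((\theta))((\sigma))$.

For a coordinate $\mu\ne s$, including $t$, write $\partial_\mu=\partial_\mu'+\sigma_\mu\partial_\sigma$. Here $\sigma_\mu=-\partial_\mu\zeta$, and $\partial_\mu'$ acts on the coefficients. Put $\sigma_s=1$. Closedness of $\omega$ gives
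$$\partial_\sigma(\omega_\mu-\sigma_\mu w_s)=\partial_\mu'w_s.$$
If $w_s$ has no pole, then no component has one.

Suppose $w_s=c\sigma^{-m}+\cdots$ with $m\ge1$ and $c\ne0$. Then $\omega_\mu=c\sigma_\mu\sigma^{-m}+O(\sigma^{1-m})$, and so
$$w\cdot w=\Gamma c^2\sigma^{-2m}+\cdots,\qquad \operatorname{div}w=-m\Gamma c\,\sigma^{-m-1}+\cdots.$$
Here $\Gamma=g^{ij}\sigma_i\sigma_j|_{\sigma=0}$, which is nonzero because $\Gamma\equiv1\pmod\theta$. The pole of $w_0$ has order at most $m$. So (4) forces $m=1$ and $c=1$.

Let $\Pi$ be the product of the distinct factors $s-\zeta$ at which $w_s$ has a pole. Then $w_i-\partial_i\Pi/\Pi$ lies in $\rho^{-1}B$ and has no pole along any factor of $\rho$. Hence it lies in $B$.

Multiply by $\rho$ and set $\theta=0$. This gives
$$\tfrac12\partial_i\rho+i\nu_i\equiv(\deg\Pi)\,(\partial_is)\,\rho/s\pmod{s^{2k}}\qquad\text{at }t=0.$$
Both sides lie in $\mathbb C[[s,y]]$, and the right side is real. So $s^{2k}$ divides the Taylor series of $\nu(0,\cdot)$ at every point of the wall. This proves the claim.

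*Step 2: an approximate lift.* By Step 1, $\alpha(0,\cdot)=dS$ locally with $S$ smooth. By Borel's lemma there is a smooth $\phi$ with $\phi(0,\cdot)=s^k\sqrt u\,e^{iS}$ that solves (1) up to an error flat on $\{t=0\}$.

At points with $t=0$ and $s\ne0$, the function $\phi$ has the Taylor series of a true lift. By continuity, for $N$ large depending on $a$,
$$|\phi|^2-\rho\quad\text{and}\quad\rho^N\partial^a\phi-(\rho^NP_a)\phi\qquad\text{are flat on }\{t=0\}. \tag{12}$$

Put $r=|s|+|t|^{1/2}$, and let $H_k=e^{it\partial_s^2}s^k$, a polynomial. The operator $\Delta-\partial_s^2$ has order at most one in $\partial_s$. Taylor's formula therefore gives, uniformly in $y$,
$$\phi=A(y)H_k+O(r^{k+1}),\qquad \phi_s=kA(y)H_{k-1}+O(r^k),\qquad A\ne0.$$
The recurrence $H_{j+1}=sH_j+2ijtH_{j-1}$ shows that $H_k$ and $H_{k-1}$ have no common zero with $r>0$. By homogeneity, $|\phi|+r|\phi_s|\ge cr^k$ for small $r$.

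Since $\partial_s^2|\phi|^2=2|\phi_s|^2+O(|\phi|)$, it follows that $|\phi|+\big|\partial_s^2|\phi|^2\big|\ge c|t|^k$. By (12), near the wall point,
$$\rho+|\partial_s^2\rho|\ge c|t|^{2k}. \tag{13}$$

*Step 3.* Take a null sequence in a small neighbourhood of the wall point. If $|t|_*=1$, then (13) and Lemma 4 show that it is tame, so (7) holds.

If $|t|_*<1$, every function flat on $\{t=0\}$ has absolute value $0$. Then (12) gives
$$|\sqrt\rho\,P_a|_*=|\phi P_a|_*=|\partial^a\phi|_*\le1.$$
So (7) holds in both cases. Hence (3) holds, and Lemma 2 applies. ∎

**Lemma 8.** *Fix $t$, and suppose $\partial_s^q\rho(t,\cdot)\ne0$ on a box $J_1\times Y$. For a dense set of $y\in Y$, every zero of $\rho(t,\cdot)$ on $J_1\times\{y\}$ is a wall point.*

*Proof.* For $1\le m\le q$, let $Z_m$ be the set where $\rho(t,\cdot)$ vanishes to order exactly $m$ in the direction $s$. It lies in $\{\partial_s^{m-1}\rho=0,\ \partial_s^m\rho\ne0\}$. The latter set is a countable union of smooth graphs $s=\zeta(y)$ over open sets $Y'\subset Y$.

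For each graph, the set $\{y\in Y':(\zeta(y),y)\in Z_m\}$ is closed in $Y'$. Its interior points give wall points, by Taylor's formula. Its boundary is nowhere dense. Baire's theorem finishes the proof. ∎

## 7. Proofs of Theorem A and Corollary B

*Step 1: a single-valued local solution.* Fix a zero of $\rho$, of spatial order $q\ge2$. Choose finitely many constant directions $\xi$, including $\partial_s$, on which the leading form is nonzero, and such that the tensors $\xi\otimes\xi$ span the symmetric 2-tensors.

Choose a small box $J\times Q$ around the zero, with $Q=J_1\times Y$. We arrange that all $\partial_\xi^q\rho\ne0$ on it, and that $\rho>0$ on $J\times\{s_0\}\times Y$. Fix a spacetime lift near the latter set. For good $t$, let $\psi^t$ be the unique lift of the slice on $Q$ that agrees with it.

We claim that near each $(t_1,x_1)\in\Omega\cap(J\times Q)$ there is a spacetime lift that equals $\psi^t$ for all good $t$ near $t_1$.

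Take a product neighbourhood $J'\times U\subset\Omega$ of the point, with $U$ a ball. By Lemma 8 there is $(s',y')\in U$ such that, at time $t_1$, every zero on the segment from $(s_0,y')$ to $(s',y')$ is a wall point. By Lemma 7 the whole segment is regular in spacetime.

So the fixed lift continues to a convex product neighbourhood of the segment. It then continues to $J''\times U$, for some interval $J''\ni t_1$. For good $t\in J''$ it equals $\psi^t$, by Lemma 1. This proves the claim.

Good times are dense, so these local lifts patch to a lift $\psi$ on $\Omega\cap(J\times Q)$. Extend it by zero. It is continuous, and $\psi(t,\cdot)=\psi^t$ for good $t$.

*Step 2: $\psi$ solves (1) in distributions.* Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\delta=\chi(\rho/\delta)$. For a test function $\varphi$, the product $\chi_\delta\varphi$ is supported in $\Omega$, so
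$$\iint\psi\,(-i\partial_t+\Delta-V)(\chi_\delta\varphi)=0. \tag{14}$$
We let $\delta\to0$. By Glaeser's inequality, $\psi\,d\chi_\delta$ is uniformly bounded, and it tends to $0$ pointwise. So only the term $T_\delta(t)=\int\psi\,\Delta(\chi_\delta\varphi)$ needs attention.

For good $t$, the function $\psi^t$ is smooth and its zero set is null. Hence
$$T_\delta(t)=\int\chi_\delta\varphi\,\Delta\psi^t\longrightarrow\int\psi^t\Delta\varphi.$$

For domination, note that
$$|\psi\Delta(\chi_\delta\varphi)|\le C+C\,\mathbf 1_{\{\rho\le2\delta\}}\sum_\xi\Big(\delta^{-1/2}|\partial_\xi^2\rho|+\delta^{-3/2}|\partial_\xi\rho|^2\Big).$$
Consider a line parallel to $\xi$. By Rolle's theorem, the set $\{\rho\le2\delta\}$ on it splits into a bounded number of intervals on which $\rho$ and $\partial_\xi\rho$ are monotone. On these intervals $|\partial_\xi\rho|\le C\sqrt\delta$. Thus the integrals over them satisfy
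$$\int|\partial_\xi^2\rho|\le C\delta^{1/2},\qquad\int|\partial_\xi\rho|^2\le C\delta^{3/2}.$$
So $T_\delta(t)$ is bounded uniformly in $t$ and $\delta$. Dominated convergence in (14) proves the claim.

*Step 3: gluing.* Consider two of these local solutions, or one of them and a spacetime lift, on a small product box. Their ratio is constant on each good slice, by Lemma 1. It is also locally constant on $\Omega$, which meets every slice. So it is constant.

These constants form a $U(1)$-valued cocycle and define a flat Hermitian line bundle on $I\times M$. This bundle is the pullback of a flat bundle $L$ on $M$. The local solutions form the required section $\psi$.

Statement (b) follows from Lemmas 6 and 4. For a loop $\ell$ as in (a), the holonomy of $L$ is $\exp(-i\oint_\ell\alpha)$. Holonomy is a character of $H_1(M;\mathbb Z)$, so (a) follows.

*Step 4: closed manifolds.* Choose a good time $t_0$ in the interior of $I$. Recall that $f(\rho)$ has been absorbed into $V$. The resulting linear equation has a smooth real potential. It therefore has a smooth $L$-valued solution on all of $I\times M$ for any smooth data at any time. Let $\tilde\psi$ be the solution with $\tilde\psi(t_0)=\psi(t_0)$.

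For every smooth solution $\varphi$, the function $t\mapsto\langle\varphi,\psi-\tilde\psi\rangle_{L^2}$ is continuous and has zero distributional derivative. So it vanishes. The value of $\varphi$ at any one time is arbitrary, so $\psi=\tilde\psi$. The identity $\mathbf M(\tilde\psi)=(\nu,\rho)$ extends to all of $I\times M$ by continuity. This proves (c). ∎

*Proof of Corollary B.* By compactness, a smooth solution with nowhere flat initial density has finite type for a short time. Theorem A(c) then gives $\psi_0$.

Conversely, (1) has a unique local smooth solution for smooth data, by the standard argument in $H^m$ with $m>n/2$. Its transform solves (2).

For uniqueness, lift both solutions by Theorem A(c). Lemma 1 gives an isomorphism of the two flat bundles that matches the initial sections. Uniqueness for (1) finishes the proof. ∎

## 8. Both hypotheses are needed

In both examples $V=f=0$.

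**Finite smoothness is not enough.** This is Wallstrom's example [W], transplanted to the round sphere with polar coordinates $(\vartheta,\varphi)$. For non-integer $\kappa>0$, the multivalued function $\sin^\kappa\!\vartheta\,e^{i\kappa\varphi}$ satisfies $-\Delta\psi=\kappa(\kappa+1)\psi$ away from the poles. So
$$\rho=\sin^{2\kappa}\vartheta,\qquad \nu=\kappa\rho\,d\varphi$$
is a stationary solution of (2) whose density vanishes to finite order. It is of class $C^k$ when $2\kappa>k+1$. Its circulation is $2\pi\kappa\notin2\pi\mathbb Z$.

**Flat zeros cannot be allowed.** On $\mathbb R/2\pi\mathbb Z$, let $u\ne0$ be a real smooth function supported in $(0,\pi)$, and put $v(x)=u(x+\pi)$. The supports are disjoint, so the transforms of $e^{it\Delta}(u+v)$ and $e^{it\Delta}(u+iv)$ agree to infinite order at $t=0$. Using the first for $t\le0$ and the second for $t\ge0$ gives a smooth solution of (2).

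The operator $e^{i\pi\Delta/2}$ fixes even Fourier modes and multiplies odd ones by $-i$. So the glued solution has density $u^2+v^2$ at $t=-\pi/2$ and density $2v^2$ at $t=\pi/2$.

For a solution of (1) with values in any flat Hermitian line bundle on the circle, the density at time $t+\pi$ is a translate of the density at time $t$. This follows from the identity
$$e^{-i\pi(k+\beta)^2}=e^{-i\pi\beta^2}e^{-ik\pi(1+2\beta)},\qquad k\in\mathbb Z.$$
The two densities above are not translates of each other. So without finite type, both Theorem A and the uniqueness in Corollary B fail.
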